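\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An explicit renorming of spaces containing $\ell_1(\kappa)$]
{A short proof of the ball-covering characterization of Banach spaces
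containing $\ell_1(\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2021, S.~Ciaci, J.~Langemets and A.~Lissitsin showed that, for an infinite
cardinal $\kappa$, a Banach space contains $\ell_1(\kappa^+)$ exactly when it
has an equivalent norm failing the ball-covering property
$\alpha$-BCP$_\kappa$ for every (or some) $\alpha\in(-1,0)$. The known proofs
obtain this norm either from a minimal seminorm and ultrafilter limits or from
a $1$-injective Banach space. We define such a norm by an explicit formula and
verify its properties with the triangle inequality alone. The argument includes
the endpoint $\alpha=-1$, and the same formula gives G.~Godefroy's octahedral
renorming theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Copies of $\ell_1$ in a Banach space can be detected through the geometry of
its equivalent norms. The norm of a space $X$ is \emph{octahedral} if, given a
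finite-dimensional subspace $E$ and $\e>0$, some unit vector $y$ satisfies
$\|x+y\|\geq(1-\e)(\|x\|+1)$ for all $x\in E$. By a theorem of G.~Godefroy (see
\cite[Theorem~II.4]{G}), the spaces with an equivalent octahedral norm are
precisely those containing $\ell_1$.

The transfinite version of this theorem is phrased in terms of the
ball-covering properties of L.~Cheng \cite{Cheng} and of A.~J.~Guirao,
A.~Lissitsin and V.~Montesinos \cite{GLM}. For $\alpha\in[-1,0)$, a space has
the $\alpha$-BCP$_\kappa$ if $\kappa$ open balls, none of which contains
$\alpha B_X$, suffice to cover its unit sphere (see Definition~\ref{def: BCP}).
S.~Ciaci, J.~Langemets and A.~Lissitsin proved the following.

\begin{theorem*}[see {\cite[Theorem~3.1]{CLL}}]
For an infinite cardinal $\kappa$, the space $\ell_1(\kappa^+)$ embeds
isomorphically into a Banach space $X$ if and only if $X$ has an equivalent norm
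that fails the $\alpha$-BCP$_\kappa$ for every $($or some$)$ $\alpha\in(-1,0)$.
\end{theorem*}

The difficult part is the renorming. We know of two proofs, and both follow the
outline of V.~Kadets, V.~Shepelska and D.~Werner (see \cite[Section~4]{KSW}).
One makes the copy $Y$ of $\ell_1(\kappa^+)$ isometric, finds a seminorm $p$ on
$X$ for which $p(x+e_\gamma)$ is close to $p(x)+1$ for most basis vectors
$e_\gamma$, and adds to $p$ the distance to $Y$. The work lies in finding $p$.

In \cite{CLL}, as in \cite{KSW}, $p$ is minimal among the seminorms that are
dominated by the norm and agree with it on $Y$. Such a seminorm exists by
Zorn's lemma, and its behaviour along the basis is deduced from an ultrafilter
argument quoted from \cite{BK}. The second proof is due to A.~Avil\'es,
G.~Mart\'inez-Cervantes and A.~Rueda Zoca \cite{AMR}, who also reached
$\alpha=-1$ and treated all uncountable cardinals. Developing a suggestion of
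W.~B.~Johnson recorded in \cite{KSW}, they first establish the desired property
in $C(K)$, where $K$ is the Stone space of the completion of a free Boolean
algebra. They then invoke the $1$-injectivity of this space to extend an
embedding of $Y$ to an operator $T\colon X\to C(K)$, and put $p(x)=\|Tx\|$.

The purpose of this note is to show that a suitable seminorm can simply be
written down:
\begin{equation}\label{eq: intro}
p(x)=\sup_{F\text{ finite}}\ \inf\bigl\{\|x+y\|-\|y\| :
y\in\spn\{e_\gamma:\gamma\notin F\}\bigr\}.
\end{equation}
A one-line estimate, inequality \eqref{eq: key} below, yields both the
subadditivity of $p$ and its behaviour along the basis. Thus the renorming needs
no minimality argument, ultrafilter, auxiliary space or extension theorem, not
even the Hahn--Banach theorem.

Our contribution is formula \eqref{eq: intro} and its verification in
Lemma~\ref{lem: seminorm}. The closest earlier idea known to us is the
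functional $\inf_{r>0}\lim_{\mathcal U}\bigl(q(x+re_n)-r\bigr)$ of
\cite[Lemmas~4.1 and~4.2]{KSW}, where $q$ is a seminorm and $\mathcal U$ an
ultrafilter. There it is symmetrized and then compared with a minimal $q$.
Letting the perturbation range over a whole tail subspace, as in the proof of
R.~C.~James's distortion theorem \cite{J}, is what removes the need for
minimality. The remaining steps are known, and we prove them too, so that no
result has to be quoted.

Section~\ref{sec: preliminaries} contains the definitions, and
Section~\ref{sec: main} the proof of the theorem. In Section~\ref{sec: remarks}
we read off the renorming theorems of \cite{AMR} and \cite{G} from the same
formula and explain where the formula comes from.

Throughout, scalars are real. The symbols $B_X$, $S_X$ and $B(x,r)$ stand for
the closed unit ball, the unit sphere and the open ball with centre $x$ and
radius $r$. We write $\kappa^+$ for the successor of a cardinal $\kappa$ and
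$\dens$ for the density character. Linear spans are not assumed to be closed.

\section{Preliminaries}\label{sec: preliminaries}

\begin{definition}[see {\cite[Definition~2.3]{CLL}}]\label{def: BCP}
Given an infinite cardinal $\kappa$ and $\alpha\in[-1,1)$, a normed space $X$
has the \emph{$\alpha$-BCP$_\kappa$} if
$S_X\subset\bigcup_{a\in A}B(a,\|a\|-\alpha)$ for some $A\subset X$ with
$|A|\leq\kappa$.
\end{definition}

Failing the $\alpha$-BCP$_\kappa$ therefore means that for every $A\subset X$
with $|A|\leq\kappa$ there is $x\in S_X$ such that
\begin{equation}\label{eq: fail}
\|x-a\|\geq\|a\|-\alpha\quad\text{for all $a\in A$.}
\end{equation}

Call $(e_\gamma)_{\gamma\in\Gamma}\subset X$ an \emph{$\ell_1$-family} if there
are $0<m\leq M$ such that
\[
m\sum|\lambda_\gamma|\leq\Bigl\|\sum\lambda_\gamma e_\gamma\Bigr\|
\leq M\sum|\lambda_\gamma|
\]
for all finitely supported scalars $(\lambda_\gamma)$, and call it
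\emph{isometric} if one can take $m=M=1$. A Banach space contains
$\ell_1(\Gamma)$ isomorphically exactly when it contains an $\ell_1$-family
indexed by $\Gamma$. For such a family and $F\subset\Gamma$ put
\[
Y:=\spn\{e_\gamma:\gamma\in\Gamma\}\quad\text{and}\quad
Y_F:=\spn\{e_\gamma:\gamma\in\Gamma\setminus F\}.
\]
For $y=\sum\lambda_\gamma e_\gamma\in Y$ let $\|y\|_1:=\sum|\lambda_\gamma|$,
and let $\supp(y)$ be the finite set $\{\gamma:\lambda_\gamma\neq0\}$. The next
fact is standard.

\begin{remark}\label{rem: isometric}
Every $\ell_1$-family is isometric for some equivalent norm. Indeed, after
multiplying the norm by a constant we have $m=1$. The seminorm
\[
\|x\|':=\inf_{y\in Y}\bigl(\|x-y\|+\|y\|_1\bigr)
\]
then satisfies $M^{-1}\|x\|\leq\|x\|'\leq\|x\|$. If $z\in Y$, then
$\|z-y\|+\|y\|_1\geq\|z\|_1$ for all $y\in Y$, with equality at $y=z$. Hence
$\|z\|'=\|z\|_1$.
\end{remark}

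\section{Characterizing the containment of
\texorpdfstring{$\ell_1(\kappa^+)$}{l1(kappa+)}}\label{sec: main}

We prove the theorem of \cite{CLL} in a form that includes the endpoint
$\alpha=-1$ obtained in \cite{AMR}.

\begin{theorem}\label{thm: main}
For a Banach space $X$ and an infinite cardinal $\kappa$, the following are
equivalent:
\begin{itemize}
\item[$(i)$] $X$ contains an isomorphic copy of $\ell_1(\kappa^+)$.
\item[$(ii)$] Some equivalent norm on $X$ fails the $\alpha$-BCP$_\kappa$ for
every $\alpha\in[-1,1)$.
\item[$(iii)$] Some equivalent norm on $X$ fails the $\alpha$-BCP$_\kappa$ for
some $\alpha\in[-1,0)$.
\end{itemize}
\end{theorem}

It will be deduced from two propositions. The first is the easy direction. Its
proof is that of \cite[Proposition~23]{GLM} and \cite[Proposition~3.2]{CLL},
written as a recursion.

\begin{proposition}\label{prop: easy}
Let $\kappa$ be an infinite cardinal and $\alpha\in[-1,0)$. A normed space $X$
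failing the $\alpha$-BCP$_\kappa$ contains an $\ell_1$-family indexed by
$\kappa^+$.
\end{proposition}

\begin{proof}
We choose $x_\xi\in S_X$ recursively for $\xi<\kappa^+$. The rational span
$A_\xi$ of $\{x_\eta:\eta<\xi\}$ has cardinality at most $\kappa$, so some
$x_\xi\in S_X$ satisfies \eqref{eq: fail} with $A=A_\xi$. For $a\in A_\xi$ and
rational $\lambda\neq0$ we have $-a/\lambda\in A_\xi$, and so
\[
\|a+\lambda x_\xi\|=|\lambda|\,\|x_\xi+a/\lambda\|\geq\|a\|+|\alpha|\,|\lambda|.
\]
By induction on $n$,
\[
|\alpha|\sum_{i=1}^n|\lambda_i|\leq\Bigl\|\sum_{i=1}^n\lambda_ix_{\xi_i}\Bigr\|
\leq\sum_{i=1}^n|\lambda_i|
\]
whenever $\xi_1<\dots<\xi_n$ and the $\lambda_i$ are rational. By continuity,
this holds for real $\lambda_i$ as well.
\end{proof}

The second proposition provides the renorming, for an arbitrary index set.

\begin{proposition}\label{prop: renorming}
Let $(e_\gamma)_{\gamma\in\Gamma}$ be an $\ell_1$-family in a normed space $X$.
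There is an equivalent norm $\nn{\cdot}$ on $X$, equal to $\|\cdot\|_1$ on $Y$,
such that every $x\in X$ admits a countable set $C_x\subset\Gamma$ with
\[
\nn{x+z}=\nn{x}+\nn{z}\quad\text{for all $z\in Y_{C_x}$.}
\]
\end{proposition}

It rests on the following lemma, which is the new step.

\begin{lemma}\label{lem: seminorm}
Let $(e_\gamma)_{\gamma\in\Gamma}$ be an isometric $\ell_1$-family in a normed
space $X$. For $x\in X$, with $F$ ranging over the finite subsets of $\Gamma$,
define
\[
p_F(x):=\inf_{y\in Y_F}\bigl(\|x+y\|-\|y\|\bigr)\quad\text{and}\quad
p(x):=\sup_Fp_F(x).
\]
Then $p$ is a seminorm, $p\leq\|\cdot\|$ on $X$, $p=\|\cdot\|$ on $Y$, and
\begin{equation}\label{eq: key}
p(x+z)\geq p_F(x)+\|z\|\quad\text{for all $x\in X$, finite $F$ and $z\in Y_F$.}
\end{equation}
\end{lemma}

\begin{proof}
For $x,w\in X$ and $\lambda\in\mathbb R$ we have
\begin{equation}\label{eq: basic}
|p(x)|\leq\|x\|,\qquad p(x+w)\leq p(x)+\|w\|,\qquad p(\lambda x)=|\lambda|p(x),
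\end{equation}
because each $p_F$ has these properties. The first two come from the triangle
inequality, and the third, for $\lambda\neq0$, from substituting $\lambda y$
for $y$.

Let $z\in Y_F$ and $G:=F\cup\supp(z)$. If $y\in Y_G$, then $z+y\in Y_F$, and
$\|z+y\|=\|z\|+\|y\|$ since the supports are disjoint. Therefore
\[
\|x+z+y\|-\|y\|=\bigl(\|x+z+y\|-\|z+y\|\bigr)+\|z\|\geq p_F(x)+\|z\|.
\]
Thus $p_G(x+z)\geq p_F(x)+\|z\|$, which proves \eqref{eq: key}. The case $x=0$,
$F=\emptyset$ shows that $p=\|\cdot\|$ on $Y$.

Finally, for $x,w\in X$ and $z\in Y_F$, \eqref{eq: key} and \eqref{eq: basic}
give
\[
p_F(x+w)\leq p(x+w+z)-\|z\|\leq p(x)+\bigl(\|w+z\|-\|z\|\bigr).
\]
Taking the infimum over $z\in Y_F$ and then the supremum over $F$, we get
$p(x+w)\leq p(x)+p(w)$. In particular $2p(x)=p(x)+p(-x)\geq p(0)=0$, and $p$ is
a seminorm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: renorming}]
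By Remark~\ref{rem: isometric} we may assume that the family is isometric. Take
$p$ from Lemma~\ref{lem: seminorm} and, as in \cite{KSW}, put
\begin{equation}\label{eq: norm}
\nn{x}:=p(x)+\dist(x,Y).
\end{equation}
This seminorm equals $\|\cdot\|_1$ on $Y$. For every $y\in Y$,
\[
\|x\|\leq\|y\|+\|x-y\|=p(y)+\|x-y\|\leq p(x)+2\|x-y\|.
\]
Hence $\frac12\|x\|\leq\nn{x}\leq2\|x\|$, so $\nn{\cdot}$ is an equivalent norm.

Given $x\in X$, pick finite sets $F_n$ with $p_{F_n}(x)\to p(x)$ and let
$C_x:=\bigcup_nF_n$. Every $z\in Y_{C_x}$ lies in all the $Y_{F_n}$, so
\eqref{eq: key} yields $p(x+z)\geq p(x)+\|z\|$. As $\dist(x+z,Y)=\dist(x,Y)$, we
obtain $\nn{x+z}\geq\nn{x}+\nn{z}$. The reverse estimate is the triangle
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
$(i)\implies(ii)$. Apply Proposition~\ref{prop: renorming} with
$\Gamma=\kappa^+$. If $A\subset X$ and $|A|\leq\kappa$, then
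$\bigcup_{a\in A}C_a$ has cardinality at most $\kappa$, so it misses some
$\gamma<\kappa^+$. We have $\nn{e_\gamma}=1$ and
\[
\nn{e_\gamma-a}=\nn{a}+1\geq\nn{a}-\alpha
\]
for all $a\in A$ and $\alpha\in[-1,1)$, which is \eqref{eq: fail}.

$(ii)\implies(iii)$ is immediate, and $(iii)\implies(i)$ follows from
Proposition~\ref{prop: easy}.
\end{proof}

\section{Remarks and consequences}\label{sec: remarks}

The size of $\Gamma$ played no role in the construction, so the norm
\eqref{eq: norm} also gives the renorming theorems for other cardinals.

\begin{corollary}[cf.\ {\cite[Theorem~2.3]{AMR}}]
Let $\kappa$ be an uncountable cardinal and $X$ a Banach space containing
$\ell_1(\kappa)$ isomorphically. Then $X$ has an equivalent norm $\nn{\cdot}$
such that, for every subspace $Z$ with $\dens(Z)<\kappa$, some subspace $W$
isometric to $\ell_1(\kappa)$ satisfies $\nn{z+w}=\nn{z}+\nn{w}$ for all
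$z\in Z$ and $w\in W$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop: renorming} with $\Gamma=\kappa$, and let $D$ be
dense in $Z$ with $|D|<\kappa$. The set $C:=\bigcup_{x\in D}C_x$ has cardinality
at most $\max\{|D|,\omega\}<\kappa$. So the closure $W$ of $Y_C$ is isometric to
$\ell_1(\kappa)$. The identity holds on $D\times Y_C$, and hence on $Z\times W$
by continuity.
\end{proof}

\begin{corollary}[see {\cite[Theorem~II.4]{G} and \cite[Theorem~4.3]{KSW}}]
Let $(e_n)_{n\in\mathbb N}$ be an $\ell_1$-family in a Banach space $X$. Then
$X$ has an equivalent octahedral norm $\nn{\cdot}$ such that
$\nn{x+e_n}\to\nn{x}+1$ for every $x\in X$.
\end{corollary}

\begin{proof}
Use the norm \eqref{eq: norm}. For finite $F$ and $n\notin F$, inequality
\eqref{eq: key} gives
\[
p_F(x)+\dist(x,Y)+1\leq\nn{x+e_n}\leq\nn{x}+1,
\]
and the limit follows. By homogeneity, the equi-Lipschitz functions
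$(x,\lambda)\mapsto\nn{x+\lambda e_n}$ converge pointwise to $\nn{x}+|\lambda|$.
If $E\subset X$ is a finite-dimensional subspace, they therefore converge
uniformly on the compact set
$\{(x,\lambda)\in E\times\mathbb R:\nn{x}+|\lambda|=1\}$. So, given $\e>0$,
every large $n$ satisfies $\nn{x+e_n}\geq(1-\e)(\nn{x}+1)$ for all $x\in E$.
\end{proof}

We close by explaining why \eqref{eq: intro} is the natural formula to try.

\begin{remark}
In the setting of Lemma~\ref{lem: seminorm}, one wants a seminorm
$q\leq\|\cdot\|$ such that for all $x\in X$ and $\e>0$ there is a finite $F$
with
\[
q(x+y)\geq q(x)+\|y\|-\e\quad\text{for all $y\in Y_F$.}
\]
Any such $q$ satisfies $q(x)-\e\leq\|x+y\|-\|y\|$ for $y\in Y_F$, so $q\leq p$.
By Lemma~\ref{lem: seminorm}, $p$ itself has the required property. It is thus
the largest solution of the problem, whereas \cite{KSW} and \cite{CLL} work with
a minimal seminorm. The two can differ. For the canonical basis of
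$\ell_1(\Gamma)$ inside $\ell_1(\Gamma)\oplus_1\mathbb R$, the seminorm $p$ is
the original norm, while $(y,t)\mapsto\|y\|_1$ is a smaller seminorm that agrees
with it on $Y$.
\end{remark}

\end{document}
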